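\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\ho}{\mathbf{ho}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\Di}{\Delta_{\mathrm{inj}}}
\newcommand{\Rlim}[1]{\mathbf R\mathrm{lim}^{#1}\,}
\newcommand{\Res}[1]{\mathcal R^{\bullet}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{Cofibrance and Completion without Double Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Radulescu-Banu's theorem that the Bousfield-Kan completion at a triple on a model category is a functor on the homotopy category, independent of the cofibrant-replacement cotriple. The proof factors the unit of the triple and forgets the codegeneracies.

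We also obtain the required cotriples, and the dual triples, from adjoint pairs. No triple identity has to be checked, and the original hypotheses on monomorphisms and epimorphisms are not needed.
\end{abstract}

\maketitle

\section*{Introduction}

Bousfield and Kan \cite{BK} complete a space $X$ by taking the homotopy limit of the cosimplicial resolution $RX, R^2X,\dots$ attached to a triple $R$. On a general model category $\M$, a triple often preserves weak equivalences only between cofibrant objects. Since $RX$ need not be cofibrant, the term $R^2X$ may already have the wrong homotopy type.

The remedy of Radulescu-Banu \cite{RB} is to interleave $R$ with a cofibrant-replacement functor $S$ that is a cotriple. The completion of $X$ is then the homotopy limit of a cosimplicial object
\[
\Res S(X):\qquad SRSX,\quad SRSRSX,\quad SRSRSRSX,\quad\dots
\]
The main result of \cite{RB} has two parts. Such cotriples exist (Chap.~1, Thm.~3.2, and its dual Thm.~3.4), and completion is a functor on $\ho\M$ that does not depend on $S$ (Chap.~1, Thm.~5.2). We prove both parts in full, as Theorems \ref{thmExist} and \ref{thmMain}.

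\bigskip

Here is the idea for the second part. Factor the unit of $R$ as a cofibration $X\to PX$ followed by an acyclic fibration $PX\to RX$. The functor $P$ preserves cofibrant objects, so it can be iterated with no help from $S$. It has no multiplication, so its resolution has cofaces only, but cofaces are enough to compute a homotopy limit. For cofibrant $X$ the evident maps
\begin{equation}\label{eqnIdea}
(SR)^{n+1}SX\longleftarrow (SP)^{n+1}SX\longrightarrow P^{n+1}X
\end{equation}
are weak equivalences and commute with the cofaces. The right-hand side does not involve $S$, and the theorem follows.

The proof in \cite{RB} compares two cotriples through a bicosimplicial object. It uses two contractions, the interchange of homotopy limits, reduction to the diagonal, and the invariance of homotopy limits under cosimplicial homotopies, which is proved there with function complexes. The coherence of the resulting isomorphisms is then derived from a triple complex and edgewise subdivision. None of these steps occurs below. Coherence is automatic, because every $S$ is compared with the same object.

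Later work describes completion intrinsically, with more machinery. Blumberg and Riehl \cite{BR} extend the resolution $\Res S$ to deformable adjunctions and relate it to Bousfield's resolution model categories \cite{Bou}. Dror Farjoun and Ivanov \cite{FI} characterize completion at an $\infty$-monad as a codensity $\infty$-monad. Resolutions with cofaces only are a classical device; see Dror and Dwyer \cite{DD} and Libman \cite{Lib}. The step that we believe to be new is the comparison \eqref{eqnIdea}.

\bigskip

For the first part, \cite{RB} builds lifting operations by transfinite induction and verifies their unit and associativity laws. The usual route today is Garner's algebraic small object argument \cite{Gar} (see also \cite{CS}), which constructs a whole algebraic weak factorization system from a free triple. We use two adjoint pairs instead.

The first is adapted from Athorne \cite{Ath}, who works with topological cell complexes whose cells are attached as early as possible. Dropping that requirement removes the point-set topology from his argument and gives Quillen's original functor. The second uses the algebraically fibrant objects of Nikolaus \cite{Nik}. He constructs the free ones by hand and assumes, as \cite{RB} does, that acyclic cofibrations are monomorphisms. We observe that Quillen's construction is a solution set, so that Freyd's theorem gives the free objects without this assumption.

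\subsection*{Conventions}
Model categories are locally small, complete and cocomplete, and have functorial factorizations \cite{Hir,Hov}. This is also the setting of \cite{RB}, which uses canonical replacements and framings in an arbitrary model category. We call $\M$ fibrantly generated if $\M^{op}$ is cofibrantly generated. The homotopy limit $\Rlim{\mathcal D}\colon\ho(\M^{\mathcal D})\to\ho\M$ is right adjoint to the constant diagram functor.

The two theorems rely on three textbook results, each stated where it is used: the small object argument, the adjoint functor theorem, and the cofinality theorem for homotopy limits. No result of \cite{RB} is assumed.

\subsection*{Organization of the paper}
Sections \ref{secCof} and \ref{secFib} construct the cotriple and the triple, and Section \ref{secSum} states the existence theorem. Section \ref{secMix} sets up the resolutions, and Section \ref{secCompl} proves the theorem on completion; that proof does not depend on Sections \ref{secCof} and \ref{secFib}. Appendix \ref{appCof} recalls why codegeneracies may be forgotten.

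\section{Cofibrant Replacement as a Cotriple}\label{secCof}

In this Section we show that the small object argument is right adjoint to the realization of cell complexes. The cotriple structure follows at once.

\subsection{Complexes}
Fix a set of maps $I=\{\phi_i\colon A_i\to B_i\}$ in $\M$ and a limit ordinal $\lambda$. An \emph{$I$-complex} $K$ is a sequence
\[
K_0\to K_1\to\dots\to K_\beta\to\dots\to K_\lambda=|K|,
\]
continuous at limit ordinals, together with a set of \emph{$\beta$-cells} for each $\beta<\lambda$. A $\beta$-cell $e$ has a type $i$, an attaching map $a_e\colon A_i\to K_\beta$ and a characteristic map $\chi_e\colon B_i\to K_{\beta+1}$. These maps must exhibit $K_\beta\to K_{\beta+1}$ as a pushout of a sum of maps $\phi_i$, one for each $\beta$-cell.

A \emph{map of complexes} $g\colon K\to L$ is a map of sequences $(g_\beta)$, together with type-preserving functions from the $\beta$-cells of $K$ to the $\beta$-cells of $L$, such that
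\[
a_{g(e)}=g_\beta a_e,\qquad \chi_{g(e)}=g_{\beta+1}\chi_e .
\]
We write $\tau_\beta\colon K_\beta\to|K|$ for the structure maps, and $f_\beta=f\tau_\beta$ when $f$ is a map out of $|K|$.

\begin{construction}[Quillen]\label{consSOA}
Given $h\colon Z\to X$, define a complex $\Gamma h$ and a map $\eps\colon|\Gamma h|\to X$ by induction, starting from $(\Gamma h)_0=Z$ and $\eps_0=h$. The $\beta$-cells are all the commutative squares
\[
e=(i,\ a\colon A_i\to(\Gamma h)_\beta,\ b\colon B_i\to X),\qquad \eps_\beta a=b\phi_i .
\]
Such a cell has type $i$ and attaching map $a$, and $\eps_{\beta+1}\chi_e=b$.
\end{construction}

Suppose that $\M$ is cofibrantly generated and that $I$ is its set of generating cofibrations, or of generating acyclic cofibrations. By smallness we may, and do, choose $\lambda$ so that every map $A_i\to|K|$ factors through some $K_\beta$ with $\beta<\lambda$. The small object argument \cite[Thm.~2.1.14]{Hov} says that $Z\to|\Gamma h|$ is then a cofibration and $\eps$ an acyclic fibration in the first case, and that they are an acyclic cofibration and a fibration in the second.

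\begin{lemma}\label{lemUniv}
Let $K$ be a complex, and let $f\colon|K|\to X$ and $g_0\colon K_0\to Z$ satisfy $hg_0=f_0$. Then $g_0$ extends to exactly one map of complexes $g\colon K\to\Gamma h$ with $\eps g_\lambda=f$.
\end{lemma}

\begin{proof}
The condition says that $\eps_\beta g_\beta=f_\beta$ for all $\beta$. We argue by induction; at a limit ordinal $g_\beta$ is the colimit of the earlier maps. Given $g_\beta$, the only possible image of a $\beta$-cell $e$ of type $i$ is
\[
g(e)=(i,\ g_\beta a_e,\ f_{\beta+1}\chi_e).
\]
This is a cell, since $\eps_\beta g_\beta a_e=f_\beta a_e=f_{\beta+1}\chi_e\phi_i$. By the pushout property, $g_\beta$ has exactly one extension $g_{\beta+1}$ with $g_{\beta+1}\chi_e=\chi_{g(e)}$ for all $e$. The maps $\eps_{\beta+1}g_{\beta+1}$ and $f_{\beta+1}$ agree on $K_\beta$ and on every $\beta$-cell, so they are equal.
\end{proof}

\subsection{The cotriple $(S,\eps,\delta)$}\label{subsecS}
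Take for $I$ the generating cofibrations, and restrict to complexes that start at the initial object $0$. Lemma \ref{lemUniv} says that $X\mapsto\Gamma(0\to X)$ is right adjoint to $K\mapsto|K|$, with counit $\eps$. Therefore
\[
SX=|\Gamma(0\to X)|
\]
is a cotriple $(S,\eps,\delta)$. The object $SX$ is cofibrant and $\eps$ is an acyclic fibration. The map of complexes $g$ induced by $u\colon X\to Y$ sends the cell $(i,a,b)$ to $(i,g_\beta a,ub)$, so $S$ is Quillen's functor on maps as well as on objects.

\section{Fibrant Replacement as a Triple}\label{secFib}

In this Section $\M$ is cofibrantly generated, and $\{\phi_i\colon A_i\to B_i\}$ is the set of generating acyclic cofibrations. We obtain a triple as a retract of Quillen's fibrant replacement.

\subsection{Objects with chosen fillers}
Following \cite{Nik}, let $\A$ be the category of objects $Y$ of $\M$ equipped, for each $i$ and each $a\colon A_i\to Y$, with a map $\ell_i(a)\colon B_i\to Y$ such that $\ell_i(a)\phi_i=a$. Its maps are the maps $f$ of $\M$ with $f\ell_i(a)=\ell_i(fa)$. Every object of $\A$ is fibrant in $\M$.

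The forgetful functor $U\colon\A\to\M$ creates small limits: on a limit with projections $p_k$, the fillers are given by $p_k\ell_i(a)=\ell_i(p_ka)$.

\begin{construction}
For $X$ in $\M$ put $W=|\Gamma(X\to *)|$, so that $\tau_0\colon X\to W$ is an acyclic cofibration. Every $a\colon A_i\to W$ factors through some stage, so $a=\tau_\beta a_e$ for some $\beta$ and some $\beta$-cell $e$ of type $i$. Choose any such cell and set $\ell_i(a)=\tau_{\beta+1}\chi_e$. This makes $W$ an object of $\A$.
\end{construction}

\begin{lemma}\label{lemSol}
For $Y$ in $\A$, every map $f_0\colon X\to UY$ extends along $\tau_0$ to a map $f\colon W\to Y$ of $\A$.
\end{lemma}

\begin{proof}
Extend $f_0$ stage by stage, putting $f_{\beta+1}\chi_e=\ell_i(f_\beta a_e)$ on each $\beta$-cell $e$ of type $i$. If $e$ is the cell chosen for $a$, then
\[
f\ell_i(a)=f_{\beta+1}\chi_e=\ell_i(f_\beta a_e)=\ell_i(fa).\qedhere
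\]
\end{proof}

\subsection{The triple $(T,\nu,\mu)$}\label{subsecT}
Freyd's adjoint functor theorem \cite[V.6, Thm.~2]{ML} concerns a functor $U$ that preserves small limits and whose domain is complete and locally small. It says that $U$ has a left adjoint if, for each $X$, there is a set of maps $X\to UW_k$ such that every map $X\to UY$ is one of them followed by some $Uf$.

By Lemma \ref{lemSol}, the single map $\tau_0$ is such a set. So $U$ has a left adjoint $F$, and $T=UF$ is a triple $(T,\nu,\mu)$ with fibrant values.

There are maps $s\colon FX\to W$ and $r\colon W\to FX$ of $\A$ under $X$, the first by freeness and the second by Lemma \ref{lemSol}. Freeness also gives $rs=\id$. Hence $\nu\colon X\to TX$ is a retract of $\tau_0$, and so it is an acyclic cofibration.

\section{Existence of Replacement Cotriples and Triples}\label{secSum}

This Section collects the two constructions, in the terminology of \cite{RB}.

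\begin{defn}
A cotriple $(S,\eps,\delta)$ on $\M$ is a cofibrant-replacement cotriple if every $SX$ is cofibrant and every $\eps\colon SX\to X$ is a weak equivalence. Fibrant-replacement triples are defined dually.
\end{defn}

The counit is not required to be a fibration.

\begin{thm}\label{thmExist}
A model category that is cofibrantly generated or fibrantly generated has both a cofibrant-replacement cotriple and a fibrant-replacement triple. In the cofibrantly generated case, the cotriple can be taken to be the cofibrant-replacement functor of the small object argument.
\end{thm}

\begin{proof}
Subsections \ref{subsecS} and \ref{subsecT} prove the cofibrantly generated case. For the other case, apply them to $\M^{op}$.
\end{proof}

\section{The Mix of a Coaugmented Functor with a Cotriple}\label{secMix}

This Section is formal. We recall the resolution $\Res S$, and note that its cofaces make sense for a functor that has a unit but no multiplication.

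\subsection{The resolutions}
Let $\Di\subset\Delta$ be the subcategory of injective maps. A \emph{restricted} cosimplicial object is a diagram over $\Di$. An augmentation is placed in degree $-1$.

A \emph{coaugmented functor} is an endofunctor $P$ with a natural map $\eta\colon\id\to P$. Its standard resolution is the augmented restricted cosimplicial object with terms $P^{n+1}$ and cofaces $d^i=P^i\eta P^{n-i}$.

\begin{construction}
Let $(S,\eps,\delta)$ be a cotriple and $(P,\eta)$ a coaugmented functor on $\M$. Sending an $S$-coalgebra $(E,\rho\colon E\to SE)$ to the cofree coalgebra $SPE$ defines an endofunctor of the category of $S$-coalgebras, coaugmented by $S\eta\circ\rho$. Let $C(S,P)X$ be its standard resolution, evaluated at the cofree coalgebra $SX$ and regarded as a diagram in $\M$. Thus
\[
C^n(S,P)=(SP)^{n+1}S\qquad(n\ge-1),
\]
and for $0\le i\le n$ the coface $d^i\colon C^{n-1}\to C^n$ is
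\[
d^i=(SP)^i\,\gamma_P\,(PS)^{n-i},\qquad\text{where }\gamma_P=S\eta S\circ\delta\colon S\to SPS .
\]
For the identity cotriple, $C(\id,P)$ is the standard resolution of $P$.
\end{construction}

If $(R,\nu,\mu)$ is a triple, then $E\mapsto SRE$ is the triple of the composite adjoint pair
\[
S\text{-coalgebras}\ \rightleftarrows\ \M\ \rightleftarrows\ R\text{-algebras}.
\]
Its standard resolution therefore also has codegeneracies, induced by the map $\mu\circ R\eps R\colon RSR\to R$. The resulting augmented cosimplicial object is the resolution $SX\to\Res S(X)$ of \cite{RB}. Forgetting its codegeneracies gives back $C(S,R)X$.

\subsection{The comparison maps}

\begin{lemma}\label{lemSpan}
Let $q\colon P\to R$ be a natural map with $q\eta=\nu$. Applying $q$ to every letter $P$, or $\eps$ to every letter $S$, defines natural maps of augmented restricted cosimplicial objects
\[
C(S,R)X\longleftarrow C(S,P)X\longrightarrow C(\id,P)X .
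\]
\end{lemma}

\begin{proof}
A coface applies $\gamma_P$ to one letter $S$ and leaves the other letters alone. By naturality it is enough to check the claim on that letter, where it reads
\[
SqS\circ\gamma_P=S\nu S\circ\delta=\gamma_R,
\qquad
\eps P\eps\circ\gamma_P=\eta\circ\eps\eps\circ\delta=\eta\circ\eps .\qedhere
\]
\end{proof}

\section{The Completion Functor}\label{secCompl}

In this Section $\M$ is any model category, and $(R,\nu,\mu)$ is a triple that takes weak equivalences between cofibrant objects to weak equivalences. The letters $S$, $S'$, $S''$ denote arbitrary cofibrant-replacement cotriples. The homotopy limit of an augmented object is taken over the degrees $n\ge0$, and it receives a natural map from the term of degree $-1$.

\subsection{Construction and independence}

\begin{defn}
The Bousfield-Kan completion of $X$ is $X^\wedge_S=\Rlim\Delta\Res S(X)$. The completion map $c_S\colon X\to X^\wedge_S$ is the composite in $\ho\M$ of $\eps^{-1}$ and the map $SX\to X^\wedge_S$ given by the augmentation.
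\end{defn}

\begin{thm}\label{thmMain}
Completion is a functor $\ho\M\to\ho\M$, and $c_S$ is natural. Both are independent of $S$: there are natural isomorphisms $\theta_{S',S}\colon X^\wedge_S\to X^\wedge_{S'}$ in $\ho\M$ with
\[
\theta_{S',S}\,c_S=c_{S'},\qquad
\theta_{S'',S'}\,\theta_{S',S}=\theta_{S'',S},\qquad
\theta_{S,S}=\id .
\]
\end{thm}

\begin{proof}
Let $\M_c$ be the full subcategory of cofibrant objects. Call a functor \emph{homotopical} if it preserves weak equivalences. By two out of three, $S\colon\M\to\M_c$ is homotopical. Hence so are $SR\colon\M_c\to\M_c$ and all the functors $(SR)^{n+1}S$ on $\M$. The completion and the completion map therefore descend to $\ho\M$.

Factor the unit $\nu$ functorially as
\[
X\xrightarrow{\ \eta\ }PX\xrightarrow{\ q\ }RX,
\]
with $\eta$ a cofibration and $q$ an acyclic fibration. Since $\eta$ is a cofibration, $P$ maps $\M_c$ to itself. Since $q$ is a weak equivalence, $P$ is homotopical on $\M_c$. Thus
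\[
Sq\colon SP\to SR,\qquad \eps P\colon SP\to P,\qquad \eps\colon S\to\id
\]
are natural weak equivalences between homotopical endofunctors of $\M_c$. If $\alpha\colon G\to G'$ and $\beta\colon H\to H'$ are two such, so is their horizontal composite $\alpha G'{}'$, defined as $\alpha H'\circ G\beta\colon GH\to G'H'$ and written $\alpha\beta$. In degree $n$ the maps of Lemma \ref{lemSpan} are the horizontal composites $(Sq)^{n+1}S$ and $(\eps P)^{n+1}\eps$. So they are weak equivalences when $X$ is cofibrant.

Put $\widehat PX=\Rlim\Di C(\id,P)X$. Proposition \ref{propCof} and these two weak equivalences give a natural isomorphism on $\ho\M_c$,
\[
\kappa_S\colon\ X^\wedge_S\xrightarrow{\ \cong\ }\Rlim\Di C(S,R)X
\xleftarrow{\ \cong\ }\Rlim\Di C(S,P)X\xrightarrow{\ \cong\ }\widehat PX .
\]
In degree $-1$ the maps of Lemma \ref{lemSpan} are $\id\colon SX\to SX$ and $\eps\colon SX\to X$. Hence $\kappa_Sc_S$ is the map $X\to\widehat PX$ given by the augmentation of $C(\id,P)X$. Neither this map nor its target involves $S$. Therefore
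\[
\theta_{S',S}=\kappa_{S'}^{-1}\kappa_S
\]
satisfies the three identities on $\ho\M_c$.

Finally, $\ho\M_c\to\ho\M$ is an equivalence, with inverse induced by $S$. So the natural isomorphisms $\theta_{S',S}$ extend uniquely to $\ho\M$, and the identities still hold there.
\end{proof}

\begin{note}
The formula $\widehat PX$, for cofibrant $X$, does not use the multiplication of $R$. It makes sense even if $\M$ has no cofibrant-replacement cotriple.
\end{note}

\begin{note}
The isomorphisms $\theta_{S',S}$ do not depend on the factorization of $\nu$. Given two factorizations $P$ and $P'$, factoring $\id\to P\times_RP'$ gives a third one that maps to both. A map of factorizations changes every $\kappa_S$ by the same isomorphism, and this cancels in $\kappa_{S'}^{-1}\kappa_S$.
\end{note}

\subsection{The spectral sequence}
This Subsection is a complement, and is not used above. When $\M$ is cofibrantly generated, the resolutions can be compared with their codegeneracies included.

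\begin{prop}
If $\M$ is cofibrantly generated, any two cofibrant-replacement cotriples $S$, $S'$ admit cotriple maps to a third one $S''$.
\end{prop}

\begin{proof}
Let $I$ be the generating cofibrations. Consider the category whose objects $(E,E',K)$ consist of an $S$-coalgebra, an $S'$-coalgebra and an $I$-complex with $K_0=E\sqcup E'$. A map consists of two coalgebra maps and a map of complexes extending their sum. By cofreeness and Lemma \ref{lemUniv}, the functor $(E,E',K)\mapsto|K|$ has the right adjoint
\[
X\mapsto\bigl(SX,\ S'X,\ \Gamma(SX\sqcup S'X\to X)\bigr).
\]
The associated cotriple $(S'',\eps'',\delta'')$ has cofibrant values, and $\eps''$ is an acyclic fibration.

The natural map $\iota\colon SX\to SX\sqcup S'X\to S''X$ commutes with the counits. The diagonal $\delta''$ is the realization of the map adjoint to the identity of $S''X$, and the first component of that map is $S\iota\circ\delta$. Hence $\delta''\iota=\iota S''\circ S\iota\circ\delta$, so $\iota$ is a cotriple map. The same argument applies to $S'$.
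\end{proof}

These cotriple maps are weak equivalences by two out of three. Their horizontal composites give degreewise weak equivalences of cosimplicial objects
\[
\Res S(X)\longrightarrow\Res{S''}(X)\longleftarrow\Res{S'}(X).
\]
For pointed $\M$ and an object $V$, the Bousfield-Kan spectral sequence of \cite{RB} is by definition the homotopy spectral sequence of the pointed function complexes $\mathbf{Hom}_*(V,\Res S(X))$. So in the cofibrantly generated case it is independent of $S$ already from $E_1$ on.

\appendix

\section{Forgetting the Codegeneracies}\label{appCof}

In this Appendix we recall that a cosimplicial object and its restriction to $\Di$ have the same homotopy limit. The fact is classical \cite{DD}, and we include its short proof.

Let $j\colon\mathcal C\to\mathcal D$ be a functor between small categories, and let $Y$ be a $\mathcal D$-diagram in a model category. Restricting the counit of $\Rlim{\mathcal D}$ along $j$ gives a natural map
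\[
\Rlim{\mathcal D}Y\longrightarrow\Rlim{\mathcal C}j^*Y,
\]
which by construction is compatible with the maps induced by an augmentation of $Y$. The cofinality theorem \cite[Thm.~19.6.7]{Hir} says that it is an isomorphism if the nerve of $(j\downarrow d)$ is contractible for every object $d$ of $\mathcal D$.

\begin{prop}\label{propCof}
For every cosimplicial object $Y$ in $\M$, the natural map $\Rlim\Delta Y\to\Rlim\Di Y$ is an isomorphism in $\ho\M$.
\end{prop}

\begin{proof}
Let $j\colon\Di\to\Delta$ be the inclusion. An object of $(j\downarrow[n])$ is a nonempty weakly increasing word $w$ in the letters $0,\dots,n$. A map is an order-preserving injection of positions that preserves letters. Prefixing the letter $0$ is an endofunctor $w\mapsto 0w$. The inclusions of the old positions and of the new one are natural maps
\[
w\longrightarrow 0w\longleftarrow 0 .
\]
They join the identity functor to a constant functor, so the nerve is contractible.
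\end{proof}

\bigskip
\noindent\emph{Correction to the proof of Theorem \ref{thmMain}.} The symbol $\alpha G'{}'$ is a misprint for $\alpha\beta$. The horizontal composite is $\alpha\beta=\alpha H'\circ G\beta$.

\end{document}
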